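\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\St}{\mathbf{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Faces of random embeddings and spanning trees]
{Faces of random embeddings of graphs and the number of spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

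\begin{abstract}
We show that the number of faces of a random orientable embedding of a
connected graph is governed by the number $\tau$ of its spanning trees.
For a simple graph with $n$ vertices, degrees $d_v$ and minimum degree
$\delta$, the number of faces is within Wasserstein distance
$O(n/\delta)$ of a Poisson variable with mean $\ln(\prod_v d_v/\tau)$.
The order of the error is optimal. In particular, the complete graph has
$2\ln n+O(1)$ faces on average, which proves a conjecture of Mauk and
Stahl. We also deduce that every dense graph has logarithmically many
faces on average, as was conjectured, and that its genus distribution is
asymptotically normal.

The proof uses the hook representations of the symmetric group, which
underlie the count of one-cylinder square-tiled surfaces. They also give
an exact formula for the number of one-face embeddings of any graph.
\end{abstract}

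\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Genus distribution of a graph.}
A cellular embedding of a connected graph in an oriented surface is
specified by a cyclic order of the half-edges at each vertex. Choosing
these orders uniformly and independently makes the number of faces $F$ a
random variable. By Euler's formula, its law is equivalent to the genus
distribution of Gross and Furst~\cite{GF}.

Character theory describes this law for a bouquet of loops and for two
vertices joined by parallel edges, see~\cite{Stanley,Zagier}. It also
applies when the edges themselves form a uniformly random matching of the
half-edges~\cite{CP,Gamburd}. Much less is known for a fixed graph with
$n$ vertices. Stahl~\cite{Stahl:bound} bounded $\E F$ by
$\sum_v\ln d_v+O(n)$, and Campion Loth and Mohar~\cite{CM} proved that
$\E F=O(n)$ for simple graphs. In 1996 Mauk and Stahl~\cite{MS}
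conjectured that the complete graph satisfies
$$
\E F(K_n)\le 2\ln n+O(1)\,.
$$
The best earlier result known to us is due to Campion Loth, Halasz,
Masa\v{r}\'ik, Mohar and \v{S}\'amal~\cite{CHMMS}:
$$
\tfrac12\ln n-2<\E F(K_n)\le 3.65\ln n+o(1)\,.
$$
The same authors conjectured that $\E F$ has order $\ln n$ for all simple
graphs whose minimum degree is proportional to $n$.
\medskip

\noindent\textbf{One-cylinder surfaces and hook representations.}
Delecroix, Goujard, Zograf and Zorich~\cite{DGZZ} count one-cylinder
square-tiled surfaces by means of the following fact. The only irreducible
characters of $S_k$ that do not vanish on a long cycle are those of the
\emph{hook representations} $\wedge^j\St_k$. The Frobenius formula
therefore becomes a short sum, dominated by its extreme terms. In the
appendix to~\cite{DGZZ}, Engel expresses the answer as an integral over
$[0,1]$. Formulas of this type go back to Boccara~\cite{Boccara}; see
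also~\cite{Stanley,Zagier}.

A random embedding has a random long cycle $c$ at every vertex. We apply
the same sum at one vertex, but multiply $c$ by a doubly stochastic matrix
instead of a second permutation. The matrix records how a random walk
leaving the vertex returns to it. The sum over hooks is then a
determinant, and this determinant measures how the number of spanning
trees changes when the vertex is replaced by the connections prescribed by
$c$. At a suitable vertex, the trivial representation dominates the sum.
\medskip

\noindent\textbf{Faces and spanning trees.}
Removing the vertices one after another, we obtain a Poisson approximation
for $F$ that holds for every connected graph. No symmetry or expansion is
assumed. Both conjectures above are special cases, and so is a sharp upper
bound for $\E F$ in terms of the minimum degree. Applying the sum over
hooks at all vertices at once, we obtain an exact count of one-face
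embeddings.

Several other ideas are borrowed. The reduction of permutation--partition
pairs is due to Walkup~\cite{Walkup} and Stahl~\cite{Stahl:pairs}. Random
elimination of vertices, analysed by a martingale, is used by Kyng and
Sachdeva~\cite{KS} for Laplacian systems. The comparison of dependent
events with a Poisson process follows Freedman~\cite{Freedman}. The
prototype of a relation between single cycles and spanning trees is the
BEST theorem on Eulerian circuits.
\medskip

\noindent\textbf{Structure of the paper.}
The results are stated in Section~\ref{s:results}.
Section~\ref{s:hooks} contains the estimate for the determinant, and
Section~\ref{s:elimination} deduces the Poisson approximation from it.
Section~\ref{s:simple} specializes to simple graphs.
Section~\ref{s:oneface} counts one-face embeddings; of the preceding
proofs it needs only Section~\ref{ss:hooks}.

\section{Number of faces and number of spanning trees}
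\label{s:results}

\subsection{Random embeddings}

Let $G=(V,E)$ be a finite connected graph with $n$ vertices and $m\ge1$
edges. Loops and multiple edges are allowed unless $G$ is called simple.
Denote the degrees by $d_v$, the minimum degree by $\delta$, and the
number of spanning trees by $\tau(G)$. Put
\begin{equation}
\label{eq:Lambda}
\Lambda=\Lambda(G):=\ln\frac{\prod_{v}d_v}{\tau(G)}\,.
\end{equation}
This number is nonnegative, since a rooted spanning tree is determined by
choosing one half-edge at each vertex other than the root.

Let $H=\bigsqcup_vH_v$ be the set of half-edges, grouped by vertex, and
let $\alpha$ exchange the two halves of every edge. A \emph{rotation} is a
product $\sigma=\prod_v\sigma_v$, where $\sigma_v$ is a cycle through all
of $H_v$. The faces of the corresponding embedding are the cycles of
$\alpha\sigma$. We denote their number by $F=F(G)$ and take $\sigma$
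uniformly at random. The genus of the embedding is $(2-n+m-F)/2$.

Permutations are composed from right to left. Constants in $O(\cdot)$ are
absolute unless a subscript is shown.

\subsection{Poisson approximation}

\begin{Theorem}
\label{th:general}
There is an absolute constant $C$ with the following property. For every
connected graph $G$, one can couple $F(G)$ with a Poisson random variable
$Z$ of mean $\Lambda(G)$ so that
$$
\E|F-Z|\le C\cdot\min\left(n,\ \frac n\delta+\frac{\Lambda}{\ln(2\delta)}\right).
$$
\end{Theorem}

\begin{Proposition}
\label{pr:Lambda}
Every connected simple graph satisfies
$$
\ln(2m)-\frac54+\frac12\sum_{uv\in E}\frac1{d_ud_v}
\ \le\ \Lambda\ \le\ \frac n\delta\,(2\ln\delta+10)\,.
$$
\end{Proposition}

Theorem~\ref{th:general} is proved in Section~\ref{s:elimination}, and
Proposition~\ref{pr:Lambda} in Section~\ref{s:simple}. Estimates of the
latter kind go back to Alon~\cite{Alon} and Kostochka~\cite{Kostochka}.
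Together the two statements give our main result.

\begin{Theorem}
\label{th:simple}
For every connected simple graph the above coupling satisfies
$\E|F-Z|=O(n/\delta)$. In particular,
\begin{equation}
\label{eq:main}
\E F(G)=\ln\frac{\prod_vd_v}{\tau(G)}+O\left(\frac n\delta\right).
\end{equation}
\end{Theorem}

By Cayley's formula, $\Lambda(K_n)=n\ln(n-1)-(n-2)\ln n=2\ln n+O(1)$. This
gives the Mauk--Stahl conjecture together with a matching lower bound.

\begin{Corollary}
One has $\E F(K_n)=2\ln n+O(1)$.
\end{Corollary}

The next two corollaries are proved in Section~\ref{s:simple}.

\begin{Corollary}
\label{cor:dense}
Fix $\varepsilon>0$, and let $G$ range over connected simple graphs with
$\delta\ge\varepsilon n$. Then
$$
2\ln n-O_\varepsilon(1)\le\E F\le\frac2\varepsilon\ln n+O_\varepsilon(1)\,,
$$
and $(F-\Lambda)/\sqrt\Lambda$ converges in law to a standard normal
variable as $n\to\infty$. If, in addition, the second largest eigenvalue
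of the simple random walk on $G$ is at most $1-\varepsilon$, then
$\E F=2\ln n+O_\varepsilon(1)$.
\end{Corollary}

\begin{Corollary}
\label{cor:extremal}
Every connected simple graph satisfies
$$
\E F\le\frac n\delta\,\big(2\ln\delta+O(1)\big)\,.
$$
For every $\delta\ge2$ and every multiple $n$ of $\delta+1$, this bound is
attained up to the value of the term $O(1)$.
\end{Corollary}

\begin{Remark}
The error in~\eqref{eq:main} has the optimal order. Fix $\delta\ge3$ and
take connected $\delta$-regular graphs whose girth tends to infinity.
Every face is at least as long as the girth, so $F=o(n)$. On the other
hand, $\Lambda\ge n/(4\delta)$ by Proposition~\ref{pr:Lambda}.

For graphs with $\Lambda=O(n/\delta)$, such as sparse expanders,
formula~\eqref{eq:main} is only an upper bound. We do not determine the
asymptotics of $\E F$ in that range.
\end{Remark}

\begin{Question}
Does $\E F$ admit an asymptotic formula valid whenever $\delta\to\infty$,
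with $\Lambda$ replaced by its analogue for the non-backtracking walk?
\end{Question}

\subsection{One-face embeddings}

For embeddings with a single face, the relation to spanning trees is
exact.

\begin{Theorem}
\label{th:oneface}
For every connected graph,
\begin{equation}
\label{eq:oneface}
\Prob(F=1)=\sum_{T}\ \int_{[0,1]^V}\ \prod_{uv\in E\setminus T}(1-t_u-t_v)\,dt\,,
\end{equation}
where $T$ runs over the spanning trees of $G$.
\end{Theorem}

\begin{Example}
For a bouquet of $2g$ loops we get $1/(2g+1)$. For two vertices joined by
an odd number $k$ of edges we get $2/(k+1)$. These classical values are
the ones behind the formulas of~\cite{DGZZ} for the principal and the
minimal stratum. For $K_5$, each of the $5$ stars contributes $1/216$ and
each of the other $120$ trees contributes $1/432$. Thus $2340$ of the
$7776$ rotations have one face.
\end{Example}

\begin{Corollary}
\label{cor:oneface}
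As $n\to\infty$ with $n\equiv1,2\pmod4$,
$$
\Prob\big(F(K_n)=1\big)\sim\frac{2e^{3/2}}{n^2}\,.
$$
\end{Corollary}

For the other residues of $n$, the number $F(K_n)$ is even.
Theorem~\ref{th:oneface} and Corollary~\ref{cor:oneface} are proved in
Section~\ref{s:oneface}.

\section{Long cycles and determinants}
\label{s:hooks}

\subsection{Hook representations}
\label{ss:hooks}

Write $\R^k=\R\one\oplus\St_k$, where $\St_k$ consists of the vectors with
zero sum. Let $J$ be the orthogonal projection onto $\R\one$; all its
entries equal $1/k$. For $0\le j\le k-1$ the representation
$\wedge^j\St_k$ of $S_k$ is absolutely irreducible, has dimension
$\binom{k-1}j$, and has character $(-1)^j$ on a $k$-cycle
\cite[Lemmas A.2.1 and A.2.2]{Zagier}. By Schur's lemma, a uniformly
random $k$-cycle $c$ satisfies
\begin{equation}
\label{eq:hook}
\E\big[\,c\,|_{\wedge^j\St_k}\big]=\frac{(-1)^j}{\binom{k-1}j}\cdot\mathrm{Id}\,.
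\end{equation}

We also need an elementary count. Let $p_t$ be the largest probability
that $c$ takes prescribed values at $t$ distinct points. For $t<k$,
contracting the prescribed arrows gives the first formula below. Together
with $p_k=1/(k-1)!$, it implies the second:
\begin{equation}
\label{eq:pt}
p_t=\frac{(k-t-1)!}{(k-1)!}\quad(t<k),\qquad
p_t\le(1+t)\,\frac{(k-t)!}{k!}\quad(t\le k)\,.
\end{equation}

\subsection{Logarithm of the determinant}

Denote by $\|\cdot\|_1$ the sum of the singular values of a matrix, and by
$\|\cdot\|_2$ its Hilbert--Schmidt norm. For $c\in S_k$, let $P_c$ be the
permutation matrix with ones in the positions $(h,c(h))$.

Throughout this subsection, $\Gamma=J+\Gamma_0$ is a doubly stochastic
$k\times k$ matrix such that
\begin{equation}
\label{eq:nuclear}
\|\Gamma_0\|_1<1\,.
\end{equation}
The matrix $\Gamma_0$ kills $\one$ and preserves $\St_k$, and
$\|\Gamma\|_2^2\le2$. Put
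$$
Y(c):=\det(I-P_c\Gamma_0)\,,\qquad
W(c):=\tr(P_c\Gamma_0)=\sum_h\Gamma(c(h),h)-1\,.
$$
We want $\ln Y$ to be small on average. Since $Y(c)$ can be arbitrarily
close to zero, we allow an occasional correction of $c$.

\begin{Proposition}
\label{pr:log}
One can assign to every $k$-cycle $c$ a permutation $c^*$, equal to $c$ or
to the product of $c$ and a transposition, so that $Y(c^*)>0$ and, for a
uniformly random $k$-cycle,
$$
\Prob(c^*\ne c)+\big|\E\ln Y(c^*)\big|+\E\ln^2Y(c^*)=O(1/k)\,.
$$
\end{Proposition}

The proof uses two lemmas.

\begin{Lemma}
\label{lm:pointwise}
Every $c\in S_k$ satisfies $|W(c)|<1$ and
$\frac18\big(1-W(c)\big)\le Y(c)\le e$.
\end{Lemma}

\begin{proof}
By Weyl's inequality and~\eqref{eq:nuclear}, the eigenvalues $\lambda_i$
of the real matrix $P_c\Gamma_0$ satisfy $\sum|\lambda_i|<1$. Hence
$|W|<1$ and $Y=\prod|1-\lambda_i|\le e$.

If all $|\lambda_i|\le\frac12$, then
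$Y\ge\prod4^{-|\lambda_i|}\ge\frac14$, which suffices. Otherwise exactly
one eigenvalue $\lambda_1$ has modulus above $\frac12$, and it is real.
The other moduli sum to less than $1-|\lambda_1|<\frac12$. Therefore
$Y\ge\frac12(1-\lambda_1)$, while $1-W\le2(1-\lambda_1)$.
\end{proof}

\begin{Lemma}
\label{lm:moments}
For $k\ge4$ and a uniformly random $k$-cycle, each of $|\E Y-1|$,
$\E W^2$ and $\E(Y-1)^2$ is $O(1/k)$.
\end{Lemma}

\begin{proof}
Expand the determinant over the hook representations:
$$
Y=1+\sum_{j=1}^{k-1}(-1)^jY_j\,,\qquad
Y_j:=\tr\big(\wedge^jP_c\cdot\wedge^j\Gamma_0\,\big|\,\wedge^j\St_k\big)\,.
$$
Here $Y_1=W$. The norm $\|\wedge^j\Gamma_0\|_1$ is the $j$-th elementary
symmetric function of the singular values of $\Gamma_0$, so it is at most
$1/j!$. By~\eqref{eq:hook},
$$
|\E Y_j|\le\frac1{j!\binom{k-1}j}=\frac1{(k-1)\cdots(k-j)}\,.
$$
Summing over $j$ gives $|\E Y-1|\le2/(k-1)$.

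By Schur orthogonality, the mean of $Y_j^2$ over the whole group $S_k$ is
$\|\wedge^j\Gamma_0\|_2^2/\binom{k-1}j$. The $k$-cycles form a fraction
$1/k$ of the group. So for $j\ge2$,
$$
\E Y_j^2\le\frac{k}{j!^2\binom{k-1}j}\le\frac k{j!\,(k-1)(k-2)}\,.
$$
For $j=1$ we use~\eqref{eq:pt} and the nonnegativity of $\Gamma$:
$$
\E(1+W)^2\le p_1\|\Gamma\|_2^2+p_2\,k(k-1)\le\frac2{k-1}+\frac k{k-2}\,.
$$
Since $|\E W|\le1/(k-1)$, it follows that $\E W^2=O(1/k)$. The triangle
inequality in $L^2$ now gives $\E(Y-1)^2=O(1/k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:log}]
If $W(c)\le\frac12$, set $c^*=c$. Then $Y(c^*)\ge\frac1{16}$ by
Lemma~\ref{lm:pointwise}.

Suppose that $W(c)>\frac12$. Let $g:=\max_h\Gamma(c(h),h)$ be attained at
$h_0$; note that $g\ge1/k$. For every $h$, including $h=h_0$,
$$
W\big(c\circ(h_0\,h)\big)-W(c)
=\Gamma(c(h),h_0)+\Gamma(c(h_0),h)-g-\Gamma(c(h),h)\,.
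$$
The average of the right-hand side over $h$ is $(1-W(c))/k-g$. Hence some
$c^*=c\circ(h_0\,h)$ satisfies $1-W(c^*)\ge g$, and then $Y(c^*)\ge g/8$.

In all cases $1/(16k)\le Y(c^*)\le e$, which settles $k\le3$. Let $k\ge4$.
By Lemma~\ref{lm:moments},
$$
\Prob(c^*\ne c)\le\Prob\big(W>\tfrac12\big)=O(1/k)\,.
$$

We show that the event $\mathcal B:=\{W>\frac12,\ g\le\frac18\}$ is much
rarer. Put $\lambda:=4\ln k$ and
$$
q(x,h):=e^{\lambda\min(\Gamma(x,h),\,1/8)}-1
\le\lambda\,\Gamma(x,h)+\tfrac12\lambda^2\sqrt k\ \Gamma(x,h)^2\,.
$$
Let $q_h:=\sum_xq(x,h)$. The mean $\bar q$ of these $k$ numbers is at most
$\lambda+\lambda^2/\sqrt k=\lambda+O(1)$. By Maclaurin's inequality, their
$t$-th elementary symmetric function is at most $\binom kt\bar q^{\,t}$.
Expanding the product and using~\eqref{eq:pt}, we get
$$
\E\prod_h\big(1+q(c(h),h)\big)
\le\sum_{t=0}^kp_t\binom kt\bar q^{\,t}\le(1+\bar q)\,e^{\bar q}\,.
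$$
On $\mathcal B$ the product equals $e^{\lambda(1+W)}\ge e^{3\lambda/2}$.
Thus $\Prob(\mathcal B)=O(k^{-2}\ln k)$.

Outside $\mathcal B$ we have $Y(c^*)\ge\frac1{64}$. Consequently
$$
\E\big[1+\ln^2Y(c^*);\ W>\tfrac12\big]=O(1/k)+O(k^{-2}\ln^3k)=O(1/k)\,.
$$
On the event $W\le\frac12$ we have $\ln Y=Y-1+O((Y-1)^2)$ and
$\ln^2Y=O((Y-1)^2)$. Moreover $\E[Y-1;\ W\le\frac12]=O(1/k)$, because $Y$
is bounded and $\E Y=1+O(1/k)$. Lemma~\ref{lm:moments} completes the
proof.
\end{proof}

\section{Elimination of vertices}
\label{s:elimination}

\subsection{Networks}

Once a part of the rotation is revealed, the remaining half-edges are
connected by a permutation that need not be an involution. We therefore
work with the permutation--partition pairs of~\cite{Stahl:pairs}, under a
shorter name.

\begin{Definition}
A \emph{network} is a finite set $H=\bigsqcup_{v\in V}H_v$, divided into
nonempty blocks, together with a permutation $\alpha$ of $H$. We put
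$\deg v=|H_v|$. The \emph{digraph} of the network has vertex set $V$ and,
for each $h\in H$, an arc from the vertex of $h$ to the vertex of
$\alpha(h)$. Rotations and faces are defined as for graphs.
\end{Definition}

Each vertex $v$ has indegree and outdegree $\deg v$. So a connected
digraph of this kind is strongly connected; we then call the network
\emph{connected}. Let $L$ be the diagonal matrix of degrees minus the
adjacency matrix of the digraph. Its row and column sums vanish, so all
its cofactors are equal. We denote their common value by $\tau$. By the
matrix-tree theorem, $\tau>0$ exactly when the network is connected.

Deleting a loop of the digraph does not change $L$. A network with one
vertex has $\tau=1$, and the network of a graph $G$ has $\tau=\tau(G)$.

\subsection{Removing a loop}

Suppose that $\deg v=j\ge2$ and that both $h$ and $y:=\alpha^{-1}(h)$ lie
in $H_v$. The \emph{reduction at $h$} reveals $x:=\sigma(h)$, which is
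uniform in $H_v\setminus\{h\}$. Write
$$
\alpha\sigma=\beta\sigma',\qquad
\beta:=\alpha\circ(h\,x),\qquad\sigma':=(h\,x)\circ\sigma\,.
$$
The permutation $\sigma'$ fixes $h$. Given $x$, it is a uniform rotation
of $H\setminus\{h\}$. Let $\alpha'$ be obtained from $\beta$ by deleting
$h$ from its cycle. The new network is $(H\setminus\{h\},\alpha')$, with
the rotation $\sigma'$.

We give this reduction the \emph{weight} $1/(j-1)$. We call it \emph{idle}
if $\alpha(h)=h$, and \emph{active} otherwise.

\begin{Lemma}
\label{lm:loop}
A reduction deletes one loop at $v$ and leaves the rest of the digraph
unchanged.
\begin{enumerate}
\item An idle reduction preserves the number of faces and creates no fixed
point of $\alpha$.
\item An active reduction lowers the number of faces by one with
probability $1/(j-1)$, and otherwise preserves it. It creates at most two
fixed points of $\alpha$, both in $H_v$. The probability that it creates
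any is at most $2/(j-1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The permutations $\alpha$ and $\beta$ have the same digraph, because $h$
and $x$ lie at the same vertex. Since $\beta^{-1}(h)\in H_v$, deleting $h$
removes one loop at $v$.

The permutation $\alpha'\sigma'$ is $\beta\sigma'$ with $h$ deleted from
its cycle. A cycle is lost exactly when $\beta(h)=h$, that is, when $x=y$.
In the idle case $y=h\ne x$, and $\alpha'$ is the restriction of $\alpha$.

In the active case $x=y$ has probability $1/(j-1)$. The only new values
are $\alpha'(x)=\alpha(h)$ and, when $x\ne y$, $\alpha'(y)=\alpha(x)$. So
a new fixed point requires $x=\alpha(h)$ or $x=\alpha^{-1}(y)$.
\end{proof}

When the number of faces drops, we say that the reduction \emph{closes a
face}.

For $0\le i\le j-2$ one has $(j-1-i)(i+2)\ge j$. Hence $f$ consecutive
reductions at a vertex of initial degree $j$ have total weight
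\begin{equation}
\label{eq:weight}
\sum_{i=0}^{f-1}\frac1{j-1-i}\le\frac{f(f+3)}{2j}\le\frac{2f^2}j\,.
\end{equation}

\subsection{Removing a vertex}

Consider a connected network with at least two vertices and without loops.
Replace each arc by an unoriented unit resistor, and let $R(u,v)$ be the
effective resistance. For a vertex $v$, let $\rho_v$ be the sum of
$R(u,v)$ over the $2\deg v$ arcs at $v$, where $u$ is the other end of the
arc. Foster's theorem~\cite{Foster} says that the effective resistances
across all edges of a connected graph sum to $|V|-1$. Thus
$\sum_v\rho_v=2|V|-2$, and we can choose a vertex $v$ with
\begin{equation}
\label{eq:Foster}
\rho_v<2\,.
\end{equation}

Put $k:=\deg v$. For any permutation $c$ of $H_v$, define a permutation
$\alpha_c$ of $H\setminus H_v$ by
$$
\alpha_c(y):=
\begin{cases}
\alpha c\alpha(y)&\text{if }\alpha(y)\in H_v\,,\\
\alpha(y)&\text{otherwise.}
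\end{cases}
$$
Let $\tau_c$ be the value of $\tau$ for the network
$(H\setminus H_v,\alpha_c)$.

For $c=\sigma_v$, the product of $\alpha_c$ with the remaining rotation is
the first return map of $\alpha\sigma$ to $H\setminus H_v$. As there are
no loops, the number of faces is preserved. Multiplying $c$ by a
transposition multiplies $\alpha_c$ by a transposition, and so changes the
number of faces by exactly one.

\begin{Lemma}
\label{lm:vertex}
There is a doubly stochastic matrix $\Gamma$, indexed by $H_v$ and
satisfying~\eqref{eq:nuclear}, such that for every permutation $c$ of
$H_v$
\begin{equation}
\label{eq:tau}
\tau_c=\frac\tau k\cdot Y(c)\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $L_v$ be $L$ with the row and the column $v$ deleted, so that
$\det L_v=\tau$. For $h\in H_v$ and $u\ne v$, put $B_+(h,u)=1$ if
$\alpha(h)\in H_u$, and $B_-(u,h)=1$ if $\alpha^{-1}(h)\in H_u$. All other
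entries of $B_\pm$ are zero. Define
$$
\Gamma:=B_+L_v^{-1}B_-\,.
$$
The Neumann series of the random walk killed at $v$ shows that $L_v^{-1}$
has nonnegative entries. We have $L_v\one=B_-\one$ and
$\one^TL_v=\one^TB_+$, and also $B_+\one=\one$ and $\one^TB_-=\one^T$.
Hence $\Gamma$ is doubly stochastic.

The matrix $L$ of the new network is $L_v-B_-P_cB_+$. For a variable $z$,
$$
\det(L_v-zB_-P_cB_+)=\tau\det(I-zP_c\Gamma)
=\tau\,(1-z)\det(I-zP_c\Gamma_0)\,.
$$
Differentiate at $z=1$. On the left, all cofactors equal $\tau_c$ and the
entries of $B_-P_cB_+$ sum to $k$. This gives $k\tau_c=\tau Y(c)$.

It remains to prove~\eqref{eq:nuclear}. Write $L_v=S+K$ with $S$ symmetric
and $K$ antisymmetric. Then $2S$ is the Laplacian of the resistor network
grounded at $v$. So $S$ is positive definite and $S^{-1}(u,u)=2R(u,v)$.
In the factorization
$$
\Gamma=(B_+S^{-1/2})\,\big(I+S^{-1/2}KS^{-1/2}\big)^{-1}\,(S^{-1/2}B_-)
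$$
the middle factor has operator norm at most $1$, by antisymmetry.
Therefore
$$
1+\|\Gamma_0\|_1=\|\Gamma\|_1
\le\tfrac12\|B_+S^{-1/2}\|_2^2+\tfrac12\|S^{-1/2}B_-\|_2^2=\rho_v\,,
$$
and~\eqref{eq:Foster} concludes the proof.
\end{proof}

The \emph{removal of $v$} reveals $c=\sigma_v$ and passes to the network
$(H\setminus H_v,\alpha_{c^*})$, where $c^*$ is given by
Proposition~\ref{pr:log}. The new network is connected, since
$Y(c^*)>0$. We call the removal \emph{corrected} if $c^*\ne c$.

\begin{Lemma}
\label{lm:fixed}
The idle reductions at the fixed points of $\alpha_{c^*}$ have expected
total weight $O(1/k)$.
\end{Lemma}

\begin{proof}
A correction has probability $O(1/k)$ and creates at most two additional
fixed points. Each of them adds at most $1$ to the total weight. So it is
enough to treat $\alpha_c$.

Let $f_u$ be the number of fixed points of $\alpha_c$ in $H_u$, and let
$a_u\le k$ be the number of arcs from $u$ to $v$. A point $y\in H_u$ is
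fixed exactly when $\alpha(y)\in H_v$ and $c(\alpha(y))=\alpha^{-1}(y)$.
By~\eqref{eq:pt} we have $\E f_u\le2a_u/k$ and
$\E f_u(f_u-1)\le3a_u/k$. By~\eqref{eq:weight}, the expected total weight
is at most
$$
\frac{10}k\sum_{u\ne v}\frac{a_u}{\deg u}\,.
$$
Only $2\deg u$ resistors meet $u$, so $R(u,v)\ge1/(2\deg u)$. Hence the
last sum is at most $2\rho_v<4$.
\end{proof}

\subsection{The elimination process}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Start from the network of $G$, in which $\alpha$ has no fixed points. As
long as more than one half-edge remains, perform the first applicable
operation in the following list, breaking ties by a fixed rule.
\begin{enumerate}
\item If $\alpha$ has a fixed point, make an idle reduction.
\item If the digraph has a loop, make an active reduction.
\item Remove a vertex satisfying~\eqref{eq:Foster}.
\end{enumerate}
The network stays connected. So until the process stops, a vertex carrying
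a loop has degree at least two, and the operations are well defined. Given
the past, the current rotation is always uniform. A complete run
determines the original rotation $\sigma$.

Let $k_v$ be the degree of $v$ at the moment of its removal, and put
$k_v=1$ for the last vertex. Each vertex $v$ undergoes exactly one
reduction at each degree $j$ with $k_v<j\le d_v$. All errors will be
measured by
$$
\kappa:=\E\sum_v\frac1{k_v}\,,\qquad 1\le\kappa\le n\,.
$$
In particular, the squares of the weights of all reductions have expected
sum at most $2\kappa$.

Let $N$ be the number of closed faces. The final network has one face, so
$|F-N-1|$ is at most the number of corrected removals. By
Proposition~\ref{pr:log},
\begin{equation}
\label{eq:FN}
\E|F-N|=O(\kappa)\,.
\end{equation}

\smallskip
\noindent\textbf{Total weight of the active reductions.}
Let $X$ be the sum of $\ln Y(c^*)$ over the $n-1$ removals. Reductions
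preserve $\tau$, removals change it according to~\eqref{eq:tau}, and its
final value is $1$. Hence $\tau(G)\,e^X=\prod_vk_v$, that is,
\begin{equation}
\label{eq:telescope}
\sum_v\ln\frac{d_v}{k_v}=\Lambda-X\,.
\end{equation}
Given the past, the term of $X$ coming from $v$ has mean $O(1/k_v)$ and
variance $O(1/k_v)$, by Proposition~\ref{pr:log}. Subtracting the
conditional means leaves a martingale. Therefore
\begin{equation}
\label{eq:X}
\E|X|=O(\kappa+\sqrt\kappa\,)=O(\kappa)\,.
\end{equation}

Let $\cA$ and $\cI$ be the total weights of the active and of the idle
reductions. Then
$$
\cA+\cI=\sum_v\sum_{j=k_v+1}^{d_v}\frac1{j-1}
=\sum_v\ln\frac{d_v}{k_v}+O\Big(\sum_v\frac1{k_v}\Big)\,.
$$
Each idle reduction deletes a fixed point created by the latest operation
of type (2) or (3). Charge its weight to that operation. An active
reduction at degree $j$ has expected charge at most $16/(j-1)^2$, by
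Lemma~\ref{lm:loop} and~\eqref{eq:weight}. The removal of $v$ has expected
charge $O(1/k_v)$, by Lemma~\ref{lm:fixed}. Thus $\E\cI=O(\kappa)$.
Together with~\eqref{eq:telescope} and~\eqref{eq:X}, this gives
\begin{equation}
\label{eq:A}
\E|\cA-\Lambda|=O(\kappa)\,.
\end{equation}

\smallskip
\noindent\textbf{Coupling with a Poisson variable.}
Generate the run from a Poisson process $\Pi$ of unit rate and an
independent sequence of uniform variables. Consider an active reduction of
weight $p$, and let $a$ be the total weight of the earlier active
reductions. Put $\eta:=\Pi(a+p)-\Pi(a)$. If $\eta\ge1$, close a face. If
$\eta=0$, close a face with the conditional probability that raises the
total probability from $1-e^{-p}$ to $p$. Then draw the revealed half-edge
from its conditional law. All other choices use only the uniform
variables.

The run has the correct law. At each active reduction, the expected
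absolute difference between $\eta$ and the indicator of closing a face is
$2(p-1+e^{-p})\le p^2$. Hence $\E|N-\Pi(\cA)|\le2\kappa$.

Conditionally on the uniform variables, $\cA$ is a bounded stopping time
for $\Pi$. Optional stopping at $\max(\cA,\Lambda)$ and at
$\min(\cA,\Lambda)$ gives
$$
\E|\Pi(\cA)-\Pi(\Lambda)|=\E|\cA-\Lambda|\,.
$$
Set $Z:=\Pi(\Lambda)$. By~\eqref{eq:FN} and~\eqref{eq:A}, we obtain
$\E|F-Z|=O(\kappa)$.

\smallskip
\noindent\textbf{Estimate of $\kappa$.}
Let $1\le k\le d$ with $d\ge2$, and write $k=d^{1-s}$. Convexity of
$d^{s-1}$ in $s\in[0,1]$ gives
$$
\frac1k\le\frac1d+\frac{\ln(d/k)}{\ln d}\,.
$$
If $\delta\ge2$, sum this over the vertices. By~\eqref{eq:telescope}
and~\eqref{eq:X},
$$
\kappa\le\frac n\delta+\frac{\Lambda+C_0\kappa}{\ln\delta}
$$
with an absolute constant $C_0\ge1$. When $\ln\delta\ge2C_0$, it follows
that $\kappa\le2n/\delta+2\Lambda/\ln\delta$. When $\ln\delta<2C_0$, we
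simply have $\kappa\le n\le e^{2C_0}n/\delta$. Since $\kappa\le n$ in both
cases, the theorem follows.
\end{proof}

\section{Spanning trees of simple graphs}
\label{s:simple}

In this section $G$ is simple. Let $A$ be its adjacency matrix,
$D=\operatorname{diag}(d_v)$, and $L=D-A$. Let
$1=\mu_1>\mu_2\ge\dots\ge\mu_n\ge-1$ be the eigenvalues of $D^{-1}A$. The
matrix-tree theorem and the first two traces give
\begin{equation}
\label{eq:spectrum}
\Lambda=\ln(2m)-\sum_{i\ge2}\ln(1-\mu_i),\qquad
\sum_i\mu_i=0,\qquad
\sum_i\mu_i^2=\sum_{uv\in E}\frac2{d_ud_v}\le\frac n\delta\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:Lambda}]
The lower bound follows from~\eqref{eq:spectrum} and the inequality
$-\ln(1-\mu)\ge\mu+\mu^2/4$ on $[-1,1)$. For the upper bound, we estimate
$\det(L+D^{-1})$ from both sides.

\smallskip
\noindent\textbf{Upper estimate of the determinant.}
For a nonempty set $U\subset V$, let $G/U$ be obtained by identifying all
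vertices of $U$. Expansion in principal minors gives
$$
\det(L+D^{-1})=\sum_{U\ne\varnothing}\tau(G/U)\prod_{u\in U}\frac1{d_u}\,.
$$
Choose a maximal set of vertices at mutual distances at least $3$. Their
neighbourhoods are disjoint, so there are at most $n/\delta$ of them.
Every vertex is within distance $2$ of this set. Since $G$ is connected,
the chosen vertices can be connected using at most $n/\delta$ paths of
length at most $5$. Hence $U$ lies in a subtree $T_U$ of $G$ with at most
$5n/\delta+2|U|$ edges.

Identifying two vertices multiplies the number of spanning trees by the
effective resistance between them. So $\tau(G/U)/\tau(G)$ is a product of
$|U|-1$ effective resistances. By Rayleigh monotonicity, none of them
decreases when $G$ is replaced by $T_U$. Thus
$$
\frac{\tau(G/U)}{\tau(G)}\le\tau(T_U/U)\le2^{5n/\delta+2|U|}\,,
$$
and therefore
\begin{equation}
\label{eq:above}
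\det(L+D^{-1})\le\tau(G)\,2^{5n/\delta}\prod_v\Big(1+\frac4{d_v}\Big)
\le\tau(G)\,e^{8n/\delta}\,.
\end{equation}

\smallskip
\noindent\textbf{Lower estimate of the determinant.}
Put $M:=(D+D^{-1})^{-1/2}A\,(D+D^{-1})^{-1/2}$. Let $\nu_i\in(-1,1)$ be
its eigenvalues, with orthonormal eigenvectors $\phi_i$. Then
$$
\det(L+D^{-1})\ge\det(I-M)\cdot\prod_vd_v\,.
$$
As $L$ is positive semidefinite, we have
$1-\nu_i\ge\sum_v\phi_i(v)^2/(d_v^2+1)$. Jensen's inequality gives
$$
1-\ln(1-\nu_i)\le1+\sum_v\phi_i(v)^2\ln(d_v^2+1)
\le2\sum_v\phi_i(v)^2\ln(ed_v)\,.
$$
For $|\nu|<1$, the inequality $-(1-\nu)\ln(1-\nu)\le\nu$, multiplied by
$1+\nu$, becomes
$$
-\ln(1-\nu)\le\nu+\nu^2\big(1-\ln(1-\nu)\big)\,.
$$
Sum it over the eigenvalues, using $\sum_i\nu_i=0$ and
$\sum_i\nu_i^2\phi_i(v)^2=M^2(v,v)$. Since $\ln(ex)/x$ decreases for
$x\ge1$, we obtain
$$
-\ln\det(I-M)\le\sum_v\sum_{u\sim v}\frac{2\ln(ed_v)}{d_ud_v}
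\le\frac{2n\ln(e\delta)}\delta\,.
$$
Comparison with~\eqref{eq:above} proves the upper bound for $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We have $n/\delta\le1/\varepsilon$ and $\varepsilon n^2\le2m\le n^2$. So
the bounds for $\E F$ follow from Theorem~\ref{th:simple} and
Proposition~\ref{pr:Lambda}. Moreover $\Lambda\to\infty$, while $\E|F-Z|$
stays bounded. Hence the central limit theorem passes from $Z$ to $F$.
Finally, if $\mu_2\le1-\varepsilon$, then
$-\ln(1-\mu_i)=\mu_i+O_\varepsilon(\mu_i^2)$ for $i\ge2$, and
\eqref{eq:spectrum} gives $\Lambda=2\ln n+O_\varepsilon(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
The upper bound follows from Theorem~\ref{th:simple} and
Proposition~\ref{pr:Lambda}. For its sharpness, join $s=n/(\delta+1)$
copies of $K_{\delta+1}$ in a chain by $s-1$ edges. This graph has minimum
degree $\delta$, and
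$$
\Lambda\ge s\big((\delta+1)\ln\delta-(\delta-1)\ln(\delta+1)\big)
\ge s\,(2\ln\delta-1)\,.
$$
Apply Theorem~\ref{th:simple} once more.
\end{proof}

\section{Counting one-face embeddings}
\label{s:oneface}

\subsection{The integral formula}

\begin{proof}[Proof of Theorem~\ref{th:oneface}]
Regard $\alpha$ and $\sigma$ as permutation matrices on $\R^H$, and fix
$h_0\in H$. The principal minor of $I-\alpha\sigma$ obtained by deleting
$h_0$ equals $1$ if $\alpha\sigma$ is a single cycle, and $0$ otherwise.
This minor is a linear function of the operator
$\bigotimes_v\wedge^\bullet\sigma_v$ on the exterior algebra.

Let $J_v$ be the projection onto the constants in $\R^{H_v}$, and put
$S_v(t):=J_v-\frac t{1-t}(I-J_v)$. The exterior algebra of $\R^{H_v}$ is
the sum of the spaces $\wedge^j\St_{d_v}$ and
$\one\wedge(\wedge^j\St_{d_v})$. On both of them $S_v(t)$ acts by
$(-t/(1-t))^j$. By Euler's beta integral, \eqref{eq:hook} therefore reads
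$$
\E\big[\wedge^\bullet\sigma_v\big]
=\int_0^1d_v(1-t)^{d_v-1}\,\wedge^\bullet S_v(t)\,dt\,.
$$
Let $S:=\bigoplus_vS_v(t_v)$. The row and column sums of $I-\alpha S$
vanish, so all its cofactors have a common value $\psi(t)$. We have shown
that
\begin{equation}
\label{eq:psi}
\Prob(F=1)=\int_{[0,1]^V}\psi(t)\prod_vd_v(1-t_v)^{d_v-1}\,dt\,.
\end{equation}

We compute $\psi(t)$ for generic $t$. Let $B$ be the $H\times V$ incidence
matrix, so that $B^TB=D=\operatorname{diag}(d_v)$. Let $\Theta$ and
$\theta$ be the diagonal matrices with entries $t_v$ on $\R^H$ and on
$\R^V$ respectively. Then $S(I-\Theta)=BD^{-1}B^T-\Theta$. Fix a vertex
$r$ and extend $J_r$ by zero. Let $\Delta$ be the identity matrix on
$\R^V$ with its entry $(r,r)$ replaced by $t_r$. With
$Q:=I-\Theta+\alpha\Theta$, we have
\begin{equation}
\label{eq:Q}
(I-\alpha S+\alpha J_r)(I-\Theta)=Q-\alpha B\Delta D^{-1}B^T\,.
\end{equation}
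The matrix $\alpha J_r$ has rank one and its entries sum to $d_r$. So the
left-hand side has determinant $d_r\,\psi(t)\prod_v(1-t_v)^{d_v}$.

The matrix $Q$ has one $2\times2$ block for each edge $e=uv$. This block
has determinant $w_e:=1-t_u-t_v$, and it multiplies the vector $(1,-1)^T$
by $w_e$. Since $Q-\alpha=(I-\alpha)(I-\Theta)$, it follows that
$$
B^TQ^{-1}\alpha B=D-L_w(I-\theta)\,,
$$
where $L_w$ is the Laplacian of $G$ with edge weights $1/w_e$. Hence the
right-hand side of~\eqref{eq:Q} has determinant
$$
\prod_ew_e\cdot\det\big(I-\Delta+\Delta D^{-1}L_w(I-\theta)\big)
=(1-t_r)\prod_{v\ne r}\frac{1-t_v}{d_v}\cdot\sum_T\prod_{e\notin T}w_e\,.
$$
Here we used the singularity of $L_w$, the fact that the only nonzero
entry of $I-\Delta$ is $1-t_r$, and the matrix-tree theorem. Comparing the
two determinants, we see that the integrand in~\eqref{eq:psi} equals
$\sum_T\prod_{e\notin T}w_e$.
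\end{proof}

Substitute $x_v=1-2t_v$ in~\eqref{eq:oneface} and expand the product of
the factors $(x_u+x_v)/2$. The term of a tree $T$ becomes
\begin{equation}
\label{eq:orientations}
\E\Big[\prod_v\frac1{i_v+1};\ \text{all }i_v\text{ are even}\Big]\,,
\end{equation}
where $i_v$ are the indegrees in a uniformly random orientation of
$E\setminus T$. A connected graph has an orientation with even indegrees
exactly when it has an even number of edges. So Theorem~\ref{th:oneface}
refines Xuong's criterion~\cite{Xuong}: a one-face embedding exists if and
only if, for some $T$, every component of $(V,E\setminus T)$ has an even
number of edges.

\subsection{The example of the complete graph}

\begin{proof}[Proof of Corollary~\ref{cor:oneface}]
Let $T$ be a uniform spanning tree of $K_n$. Its complement has an even
number $\binom{n-1}2$ of edges. The two colour classes of $T$ are cliques
in the complement, and they are joined there unless $T$ is a star. So the
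complement has $b=1$ component, unless $T$ is a star. In that case $b=2$
and one component is an isolated vertex. Taking a path through each
clique, and a joining edge if there is one, we get a maximal spanning
forest of the complement with degrees at most $3$.

Orient the complement uniformly at random, and let $\xi_v$ be the indegree
minus the outdegree of $v$. There is a unique way to reorient the $n-b$
edges of the forest so that all indegrees become even. Denote the
resulting indegrees by $i'_v$, and define $y_v$ by
$2(i'_v+1)=(n-1)(1+y_v)$. Then
$$
(n-1)\,y_v=\xi_v-\deg_Tv+O(1)\,,\qquad\sum_vy_v=\frac2{n-1}\,.
$$
By~\eqref{eq:orientations},
$$
\Prob(F=1)=\frac{n^{n-2}}{(n-1)^n}\,e^{-2/(n-1)}\,\E\big[2^be^{\Phi}\big]\,,
\qquad\Phi:=\sum_v\big(y_v-\ln(1+y_v)\big)\,.
$$
The prefactor is asymptotic to $e/n^2$. It remains to show that the
expectation tends to $2e^{1/2}$.

The variable $\deg_Tv-1$ is binomial with parameters $n-2$ and $1/n$.
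Given $T$, the variable $\xi_v$ is a sum of fewer than $n$ independent
signs. So for fixed $\eta>0$ the event $\max_v|y_v|>\eta$ has
exponentially small probability, and $\max_v\deg_Tv=o(n)$ in probability.
Given $T$, the sum $|\xi|^2=\sum_v\xi_v^2$ has mean $(n-1)(n-2)$ and
variance $O(n^3)$. Hence $|y|^2\to1$, $\Phi\to\frac12$ and $b\to1$ in
probability.

We finish by checking uniform integrability. For $z\in\R^n$,
$$
\E e^{\langle z,\xi\rangle}
\le\exp\Big(\frac12\sum_{u<v}(z_u-z_v)^2\Big)\le e^{n|z|^2/2}\,.
$$
Averaging over a Gaussian vector $z$ gives
$\E e^{s|\xi|^2}\le(1-2sn)^{-n/2}$ for $0\le2sn<1$. Since
$|y|^2=O(1+|\xi|^2/n^2)$, we get $\E e^{a|y|^2}\le e^{O(a)}$ for
$0\le a\le16\ln n$ and large $n$.

If all $y_v\ge-\frac12$, then $\Phi\le|y|^2$. In any case
$\Phi\le4|y|^2\ln n$, because $1+y_v\ge2/(n-1)$. By the Cauchy--Schwarz
inequality,
$$
\E e^{2\Phi}\le\E e^{2|y|^2}
+n^{O(1)}\,\Prob\big(\min_vy_v<-\tfrac12\big)^{1/2}=O(1)\,.
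$$
Thus $\E[2^be^\Phi]\to2e^{1/2}$.
\end{proof}

\end{document}
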